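\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={red}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ddc}{dd^c}

\title{An averaging proof of the uniform Yau--Tian--Donaldson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

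\begin{document}

\begin{abstract}
We give a short proof of K.~Zhang's theorem that the $\delta$-invariant is the sharp exponent in a Moser--Trudinger inequality, for any ample $\RR$-line bundle and any klt twisting current. We solve the Calabi--Yau equation at finitely many points of a segment of volume forms and average the solutions. These averages lie in a compact family and behave like basis type divisors. The proof uses neither quantization nor geodesics, and it requires no convexity of the Ding or Mabuchi functional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Yau--Tian--Donaldson (YTD) conjecture asks for an algebraic condition that detects canonical K\"ahler metrics. For twisted K\"ahler--Einstein (tKE) metrics, its uniform version comes down to comparing two numbers attached to a polarized manifold $(X,L)$. The first is the stability threshold $\delta(L)$ of Fujita--Odaka \cite{FO18} and Blum--Jonsson \cite{BJ20}. The second is the best exponent $\delta^A(L)$ in a Moser--Trudinger inequality \cite{Zha21}, and a tKE metric exists as soon as it exceeds $1$. The purpose of this article is to give a simpler proof of the following result of Zhang \cite{Zha24}.

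\begin{maintheorem}
Every ample $\RR$-line bundle $L$ on a projective manifold satisfies $\delta(L)=\delta^A(L)$. The same is true after twisting by a klt current.
\end{maintheorem}

The difficult half is $\delta\le\delta^A$, and our argument for it runs as follows. Let $\omega\in c_1(L)$ be a K\"ahler form of volume $V$, let $\phi$ be a K\"ahler potential, and let $\nu$ be the probability measure proportional to $e^{-\lambda\phi}\omega^n$. Put $u_0=\phi$, solve
$$
(\omega+\ddc u_k)^n=\tfrac kN\,\omega^n+\big(1-\tfrac kN\big)V\nu,\qquad k=1,\dots,N,
$$
normalize all these functions to have mean zero, and let $w$ be the average of $u_0,\dots,u_{N-1}$. Concavity of the Monge--Amp\`ere energy $E$ and Jensen's inequality give
$$
\int_Xe^{-\lambda(\phi-E(\phi))}\omega^n\le\int_Xe^{-\lambda w}\omega^n .
$$
To bound the right side we remember only that $(\omega+\ddc u_k)^n\ge\frac kN\omega^n$. This condition survives $L^1$ limits. It forces the vanishing order of $w$, and of any limit of such averages, along each divisor to be at most $1+O(1/N)$ times the expected vanishing order of $L$. So for $\lambda<\delta$ and $N$ large, $e^{-\lambda w}$ is integrable for all $w$ in a compact set, and the integrals are then bounded.

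Apart from basic facts on plurisubharmonic (psh) functions, the analytic input is
\begin{itemize}
\item Yau's solution of the Calabi conjecture \cite{Yau78};
\item the semicontinuity theorem of Demailly--Koll\'ar \cite{DK01}.
\end{itemize}
The passage to algebraic geometry is made by
\begin{itemize}
\item Boucksom's description of the volume of a divisor by currents \cite{Bou02};
\item the valuative formula for the integrability exponent of a single psh function \cite{BFJ08,BBJ21}.
\end{itemize}
All four are stated in Section \ref{sec:facts}. None of them involves the energy $E$ or either of the two thresholds.

For Fano manifolds, the YTD conjecture was proved in \cite{CDS15,Tian15}, and Berman--Boucksom--Jonsson \cite{BBJ21} found a variational proof of the uniform version. We know of two proofs of the Main Theorem itself. The original one \cite{Zha24} goes through Bergman spaces. It combines the quantized equality $\delta_m=\delta_m^A$ of Rubinstein--Tian--Zhang \cite{RTZ21}, the convergence $\delta_m\to\delta$ \cite{BJ20,BBJ21}, Bergman kernel asymptotics, Chen's geodesics and Berndtsson's maximum principle. It reaches irrational $L$ through the continuity of both invariants \cite{Zha21}. The recent proof of Darvas--Zhang \cite[Theorem 1.3]{DZ26} constructs a destabilizing geodesic ray, by applying Demailly--Koll\'ar's theorem to Legendre transforms of geodesic segments. It then invokes the description of $\delta$ by slopes of Ding functionals from \cite{DZ24}, which rests on the Ross--Witt Nystr\"om correspondence and relative pluripotential theory. Their result also covers big classes and singular spaces, which we do not treat. Our proof shares Demailly--Koll\'ar's theorem with both, but replaces the quantization and the geodesics by a telescoping sum and a counting argument.

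Several of the ideas are borrowed. Feeding Yau's theorem a mixture of a concentrated measure and a fixed volume form, and keeping the resulting lower bound in a weak limit, is Demailly's mass concentration method \cite{Dem93}; see also \cite{Bou02}. The passage from $\phi$ to $\nu$ comes from Berman's thermodynamical formalism \cite{Ber13}. Our averages are modelled on the basis type divisors of \cite{FO18}. Applying \cite{DK01} to a compact family follows Demailly's treatment of the $\alpha$-invariant \cite[Appendix]{CS08}, as do \cite{RTZ21,DZ26}. For the easier inequality $\delta^A\le\delta$, which goes back to \cite{RTZ21}, we use a finite version of the test curve construction of \cite{RWN14,DZ24}. What appears to be new is the averaging of Calabi--Yau potentials in Propositions \ref{prop:ord} and \ref{prop:key}.

\medskip
\textbf{Organization.} Section \ref{sec:setup} contains the definitions, the quoted theorems and the precise statements. Section \ref{sec:existence} recalls how $\delta^A>1$ produces tKE metrics; it is not needed for the Main Theorem. The averages are studied in Section \ref{sec:averaging}, and the proof is completed in Section \ref{sec:proof}.

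\section{Setup and the main results}
\label{sec:setup}

\subsection{Notation and definitions}

Throughout, $X$ is a projective manifold of dimension $n\geq1$, $L$ is an ample $\RR$-line bundle, and $\omega\in c_1(L)$ is a K\"ahler form. We write $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $\omega_u=\omega+\ddc u$ and $V=\int_X\omega^n=\vol(L)$. Let $\PSH(X,\omega)$ be the set of $\omega$-psh functions, and $\cH$ the set of smooth $u$ with $\omega_u>0$. The Monge--Amp\`ere energy of a bounded $u\in\PSH(X,\omega)$ is
$$
E(u):=\frac1{(n+1)V}\sum_{i=0}^n\int_Xu\,\omega_u^i\wedge\omega^{n-i},
$$
where the products are those of Bedford--Taylor.

We also fix a closed positive $(1,1)$-current $\theta=\theta_0+\ddc\psi$, with $\theta_0$ smooth and $\psi$ quasi-psh. It is assumed to be klt, which means that $e^{-\psi}\in L^p(X)$ for some $p>1$. Set
$$
\mu_\theta:=e^{-\psi}\omega^n .
$$
The untwisted case is $\theta=0$, $\psi=0$.

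A \emph{divisor over $X$} is a prime divisor $F$ on a projective manifold $Y$ with a birational morphism $\pi:Y\to X$. For a quasi-psh function $\varphi$ on $X$, let $\ord_F\varphi$ be the generic Lelong number of $\varphi\circ\pi$ along $F$. It is additive and positively homogeneous in $\varphi$. By Siu's decomposition, for $u\in\PSH(X,\omega)$ and $x\ge0$ we have $\ord_Fu\ge x$ if and only if $\pi^*\omega_u\ge x[F]$. Moreover $\varphi\circ\pi\le(\ord_F\varphi)\log|z_1|^2+O(1)$ locally, if $z_1$ is a local equation of $F$. Put
$$
A_X(F):=1+\ord_F(K_Y-\pi^*K_X),\qquad A_\theta(F):=A_X(F)-\ord_F\psi,
$$
$$
S_L(F):=\frac1V\int_0^\infty\vol(\pi^*L-xF)\,dx .
$$
The two thresholds, taken from \cite{BJ20,BBJ21} and \cite{Zha21,Zha24} respectively, are
\begin{align*}
\delta(L;\theta)&:=\inf_F\frac{A_\theta(F)}{S_L(F)},\\
\delta^A(L;\theta)&:=\sup\Big\{\lambda\ge0\ \Big|\ \sup_{\phi\in\cH}\int_Xe^{-\lambda(\phi-E(\phi))}d\mu_\theta<\infty\Big\}.
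\end{align*}
The triple $(X,L,\theta)$ is called \emph{uniformly Ding stable} when $\delta(L;\theta)>1$.

\subsection{Standard results}
\label{sec:facts}

We use three textbook facts freely (see \cite{GZ17}). First, the set of $u\in\PSH(X,\omega)$ with $\int_Xu\,\omega^n=0$ is compact in $L^1(X)$. Second, every $\omega$-psh function is a decreasing limit of elements of $\cH$. Third, $E$ is increasing, satisfies $E(u+c)=E(u)+c$ for $c\in\RR$, and is concave in the sense that
\begin{equation}
\label{eq:concave}
E(v)-E(u)\le\frac1V\int_X(v-u)\,\omega_u^n\qquad\text{for bounded }u,v\in\PSH(X,\omega).
\end{equation}

Here are the four theorems listed in the introduction.

\begin{theorem}[Yau \cite{Yau78}]
\label{thm:yau}
Any smooth positive volume form of total mass $V$ equals $\omega_u^n$ for a unique $u\in\cH$ with $\int_Xu\,\omega^n=0$.
\end{theorem}

For a positive $(1,1)$-current $T$, let $T_\ac$ be its absolutely continuous part, and $T_\ac^n$ the pointwise top power of this form.

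\begin{theorem}[Boucksom {\cite[Theorems 1.2, 1.4 and \S4]{Bou02}}]
\label{thm:volume}
Let $D$ be an $\RR$-divisor on a projective manifold $Y$ of dimension $n$.
\begin{enumerate}
\item Every closed positive $(1,1)$-current $T\in c_1(D)$ satisfies $\int_YT_\ac^n\le\vol(D)$.
\item If $D$ is big and $\varepsilon>0$, then some such $T$ is smooth on a dense Zariski open set and satisfies $\int_YT_\ac^n>\vol(D)-\varepsilon$.
\end{enumerate}
\end{theorem}

Part (2) is Fujita's approximation theorem, with the ample part represented by a K\"ahler form and the whole decomposition pushed forward to $Y$.

For a quasi-psh function $\varphi$, write $c(\varphi):=\sup\{c>0\mid e^{-c\varphi}\in L^1(X)\}$.

\begin{theorem}[{\cite{BFJ08}, \cite[Theorem B.5]{BBJ21}}]
\label{thm:valuative}
One has $c(\varphi)=\inf_FA_X(F)/\ord_F\varphi$, where $F$ ranges over the divisors over $X$.
\end{theorem}

\begin{theorem}[Demailly--Koll\'ar {\cite[Main Theorem 0.2]{DK01}}]
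\label{thm:DK}
Let $\gamma$ be a smooth closed real $(1,1)$-form, and let $\varphi_j,\varphi$ be $\gamma$-psh functions with $\varphi_j\to\varphi$ in $L^1(X)$. If $c(\varphi)>1$, then $e^{-\varphi_j}\to e^{-\varphi}$ in $L^1(X)$.
\end{theorem}

\subsection{Main results}

The precise form of the Main Theorem is the following \cite[Theorem 2.2]{Zha24}.

\begin{theorem}
\label{thm:main}
For $X$, $L$ and $\theta$ as above, $\delta(L;\theta)=\delta^A(L;\theta)$.
\end{theorem}

As in \cite{Zha24}, the uniform YTD theorem follows.

\begin{corollary}
\label{cor:YTD}
Let $(X,L,\theta)$ be uniformly Ding stable, and let $\eta$ be a smooth form in the class $c_1(X)-c_1(L)-[\theta]$. Then the equation
\begin{equation}
\label{eq:tKE}
\Ric(\omega_\phi)=\omega_\phi+\eta+\theta
\end{equation}
has a weak solution $\phi\in\PSH(X,\omega)$, in the sense of \cite{BBEGZ19}.
\end{corollary}

\section{Existence of canonical metrics}
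\label{sec:existence}

The material in this section is known \cite{Ding88,BBEGZ19,Zha21}. Choose a smooth function $f$ with $\Ric(\omega)=\omega+\eta+\theta_0+\ddc f$, and consider the functionals
$$
D(\phi):=-\log\int_Xe^{f-\phi}d\mu_\theta-E(\phi),\qquad J(\phi):=\frac1V\int_X\phi\,\omega^n-E(\phi).
$$
By the variational method of \cite[Section 4]{BBEGZ19}, equation \eqref{eq:tKE} has a weak solution whenever $D\ge\varepsilon J-C$ on $\cH$ for some $\varepsilon,C>0$.

\begin{proposition}
\label{prop:existence}
If $\delta^A(L;\theta)>1$, then \eqref{eq:tKE} has a weak solution.
\end{proposition}

\begin{proof}
Take $\lambda>1$ for which the integrals defining $\delta^A(L;\theta)$ are bounded, and apply this bound to $\phi/\lambda\in\cH$. Together with Ding's inequality $J(t\phi)\le t^{1+1/n}J(\phi)$ for $0\le t\le1$ \cite{Ding88}, this gives
\[
D(\phi)\ge\lambda E(\phi/\lambda)-E(\phi)-C=J(\phi)-\lambda J(\phi/\lambda)-C\ge(1-\lambda^{-1/n})J(\phi)-C.\qedhere
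\]
\end{proof}

\section{Averaging}
\label{sec:averaging}

\subsection{A compact family of potentials}

For $s\in[0,1]$, let $\cK_s$ be the closure in $L^1(X)$ of
$$
\Big\{u\in\cH\ \Big|\ \omega_u^n\ge s\,\omega^n,\ \int_Xu\,\omega^n=0\Big\}.
$$
This is a compact subset of $\PSH(X,\omega)$. For an integer $N\ge1$, define
$$
\cW_N:=\Big\{\frac1N\sum_{k=0}^{N-1}u_k\ \Big|\ u_k\in\cK_{k/N}\Big\}\subset\PSH(X,\omega).
$$
It is compact too, being a continuous image of $\prod_k\cK_{k/N}$.

\subsection{Vanishing orders of averages}

Fix a divisor $F\subset Y\xrightarrow{\pi}X$ over $X$.

\begin{lemma}
\label{lem:volume}
If $u\in\cK_s$ and $0\le x\le\ord_Fu$, then $\vol(\pi^*L-xF)\ge sV$.
\end{lemma}

\begin{proof}
We first recall why $(\omega_u)_\ac^n\ge s\,\omega^n$ almost everywhere (cf.\ \cite{Dem93,Bou02}). For a semipositive Hermitian $n\times n$ matrix $M$, one has
$$
(\det M)^{1/n}=\inf_H\tfrac1n\tr(HM),
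$$
where $H$ runs over a fixed countable dense set of positive Hermitian matrices of determinant $1$. In a coordinate chart, let $g$ and $g_u$ be the coefficient matrices of $\omega$ and $\omega_u$. If $u\in\cH$ and $\omega_u^n\ge s\,\omega^n$, then for every $H$
$$
\tfrac1n\tr(Hg_u)\ge(s\det g)^{1/n}.
$$
The left side is affine in $u$, so this remains true for all $u\in\cK_s$ as an inequality of measures. It therefore holds almost everywhere for the absolutely continuous part of $g_u$. Taking the infimum over $H$ gives the claim.

Now $T:=\pi^*\omega_u-x[F]$ is a closed positive current in $c_1(\pi^*L-xF)$, and $\pi$ identifies it with $\omega_u$ on a dense Zariski open set. By Theorem \ref{thm:volume}(1),
\[
\vol(\pi^*L-xF)\ge\int_YT_\ac^n=\int_X(\omega_u)_\ac^n\ge sV.\qedhere
\]
\end{proof}

The next bound is the counterpart of the estimate for basis type divisors in \cite{FO18}.

\begin{proposition}
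\label{prop:ord}
Every $w\in\cW_N$ satisfies
$$
\ord_Fw\le\Big(1+\frac{2^{n+1}}N\Big)S_L(F).
$$
\end{proposition}

\begin{proof}
Write $w=\frac1N\sum_{k=0}^{N-1}u_k$ with $u_k\in\cK_{k/N}$. For $x>0$, let $m(x)$ be the number of indices $k\in\{1,\dots,N-1\}$ with $\ord_Fu_k\ge x$. If $m(x)>0$, then the largest such index is at least $m(x)$. So Lemma \ref{lem:volume} gives $m(x)/N\le\vol(\pi^*L-xF)/V$ for all $x>0$, and hence
$$
\frac1N\sum_{k=1}^{N-1}\ord_Fu_k=\int_0^\infty\frac{m(x)}N\,dx\le S_L(F).
$$
It remains to bound $\ord_Fu_0$. Since $\omega_{u/2}\ge\omega/2$ for all $u\in\cH$, we have $u_0/2\in\cK_{2^{-n}}$. Integrating the inequality of Lemma \ref{lem:volume} over $0\le x\le\frac12\ord_Fu_0$ yields $\ord_Fu_0\le2^{n+1}S_L(F)$.
\end{proof}

\subsection{Comparing $E$ with averages}

The following estimate is the heart of the proof. It holds for every $N$, with no error term.

\begin{proposition}
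\label{prop:key}
Let $\phi\in\cH$, and let $\nu$ be a smooth positive volume form of total mass $1$. Then for every $N\ge1$ there is a smooth $w\in\cW_N$ with
$$
E(\phi)\le\int_X(\phi-w)\,d\nu .
$$
\end{proposition}

\begin{proof}
Adding a constant to $\phi$ changes both sides equally, so we may assume $\int_X\phi\,\omega^n=0$. Put $u_0:=\phi$. For $k=1,\dots,N$, Theorem \ref{thm:yau} provides $u_k\in\cH$ with
$$
\omega_{u_k}^n=\frac kN\,\omega^n+\Big(1-\frac kN\Big)V\nu,\qquad\int_Xu_k\,\omega^n=0 .
$$
Then $u_k\in\cK_{k/N}$ for all $k$, and $u_N=0$. Since $u_{k-1}-u_k$ integrates to zero against $\omega^n$, inequality \eqref{eq:concave} gives
$$
E(u_{k-1})-E(u_k)\le\frac1V\int_X(u_{k-1}-u_k)\,\omega_{u_k}^n=\Big(1-\frac kN\Big)\int_X(u_{k-1}-u_k)\,d\nu .
$$
Sum over $k=1,\dots,N$. The left side telescopes to $E(\phi)$. On the right, $u_0$ has coefficient $1-\frac1N$, and each of $u_1,\dots,u_{N-1}$ has coefficient $-\frac1N$. Thus $w:=\frac1N\sum_{k=0}^{N-1}u_k$ has the required property.
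\end{proof}

\section{Proving $\delta=\delta^A$}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $\delta$ and $\delta^A$ for the two twisted invariants, and prove the two inequalities in turn.

\medskip
\textbf{Step 1: $\delta^A\le\delta$.}

Suppose that $\lambda\ge0$ and that
\begin{equation}
\label{eq:MT}
\int_Xe^{-\lambda(\phi-E(\phi))}d\mu_\theta\le C_\lambda
\end{equation}
for all $\phi\in\cH$. Then \eqref{eq:MT} holds for every bounded $\phi\in\PSH(X,\omega)$: take $\phi_j\in\cH$ decreasing to $\phi$, and use $E(\phi_j)\ge E(\phi)$ and monotone convergence. Given a divisor $F\subset Y\xrightarrow{\pi}X$, we must show that $\lambda S_L(F)\le A_\theta(F)$.

Let $\tau\in(0,\infty)$ be the supremum of the $x$ for which $\pi^*L-xF$ is big. Fix $N\ge2$ and $\varepsilon>0$, and set
$$
h:=\tau/N,\qquad V_k:=\vol(\pi^*L-khF),\qquad k=1,\dots,N-1 .
$$
Choose $T_k\in c_1(\pi^*L-khF)$ as in Theorem \ref{thm:volume}(2). The positive current $T_k+kh[F]$ lies in $\pi^*c_1(L)$, so it equals $\pi^*\omega_{v_k}$ for some $v_k\in\PSH(X,\omega)$ with $v_k\le0$. Then $\ord_Fv_k\ge kh$, and all the $v_k$ are smooth on a common dense Zariski open set $\Omega\subset X$. Pick an open set $G\Subset\Omega$ and $R>0$ such that, for all $k$,
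$$
\int_G\omega_{v_k}^n>V_k-\varepsilon\qquad\text{and}\qquad v_k\ge-R\ \text{ on }G.
$$
For $t>R/h$, define bounded $\omega$-psh functions by
$$
\phi_{0,t}:=0,\qquad\phi_{k,t}:=\max\{\phi_{k-1,t},\ v_k+kht\},\qquad\phi_t:=\phi_{N-1,t}.
$$

We first bound the energy of $\phi_t$ from below. Since $\phi_{k-1,t}\le(k-1)ht$, on $G$ we have $\phi_{k,t}=v_k+kht$ and $\phi_{k,t}-\phi_{k-1,t}\ge ht-R$. Also $\phi_{k,t}\ge\phi_{k-1,t}$ everywhere. So \eqref{eq:concave} gives
$$
E(\phi_{k,t})-E(\phi_{k-1,t})\ge\frac1V\int_X(\phi_{k,t}-\phi_{k-1,t})\,\omega_{\phi_{k,t}}^n\ge(ht-R)\frac{V_k-\varepsilon}V,
$$
and therefore
\begin{equation}
\label{eq:slope}
E(\phi_t)\ge\frac{ht-R}V\sum_{k=1}^{N-1}(V_k-\varepsilon).
\end{equation}

Next we bound the integral from below. Near a general point of $F$, take a small coordinate polydisc $U\subset Y$ in which $F=\{z_1=0\}$ and the Jacobian of $\pi$ is $z_1^{A_X(F)-1}$ times a unit. With $c,C$ denoting positive constants independent of $t$, on $U$ we have
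$$
\pi^*\mu_\theta\ge c\,|z_1|^{2(A_\theta(F)-1)}\,d\mathrm{Leb},\qquad v_k\circ\pi\le kh\log|z_1|^2+C .
$$
In particular $A_\theta(F)>0$, because $\mu_\theta$ is finite. For large $t$, the set $U\cap\{|z_1|^2<e^{-t}\}$ has $\pi^*\mu_\theta$-measure at least $c\,e^{-tA_\theta(F)}$, and $\phi_t\circ\pi\le C$ on it. Applying \eqref{eq:MT} to $\phi_t$, we obtain
$$
\lambda E(\phi_t)\le tA_\theta(F)+C .
$$
Combining this with \eqref{eq:slope} and letting $t\to\infty$ gives
$$
\frac\lambda V\sum_{k=1}^{N-1}h\,(V_k-\varepsilon)\le A_\theta(F).
$$
As $\varepsilon\to0$ and then $N\to\infty$, the left side tends to $\lambda S_L(F)$.

\medskip
\textbf{Step 2: $\delta^A\ge\delta$.}

Let $0<\lambda<\delta$. Fix $N$ so large that
$$
r:=\frac\lambda\delta\Big(1+\frac{2^{n+1}}N\Big)<1 .
$$
Let $w\in\cW_N$, and let $F$ be any divisor over $X$. Proposition \ref{prop:ord} gives $\lambda\ord_Fw\le r\delta S_L(F)\le rA_\theta(F)$. Since $e^{-\psi}\in L^p$, Theorem \ref{thm:valuative} gives $\ord_F\psi\le A_X(F)/p$. Hence
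$$
\ord_F(\lambda w+\psi)\le rA_X(F)+(1-r)\ord_F\psi\le\Big(r+\frac{1-r}p\Big)A_X(F).
$$
The last coefficient is less than $1$ and independent of $F$, so $c(\lambda w+\psi)>1$ by Theorem \ref{thm:valuative}. By Theorem \ref{thm:DK} with $\gamma=\lambda\omega+\theta_0$, the function $w\mapsto\int_Xe^{-\lambda w}d\mu_\theta$ is finite and continuous on the compact set $\cW_N$. Thus
$$
M:=\sup_{w\in\cW_N}\int_Xe^{-\lambda w}d\mu_\theta<\infty .
$$

Now let $\phi\in\cH$. As $\psi$ is upper semicontinuous, there are smooth functions $\psi_j$ decreasing to $\psi$. Put
$$
\mu_j:=e^{-\psi_j}\omega^n\le\mu_\theta,\qquad Z_j:=\int_Xe^{-\lambda\phi}d\mu_j,\qquad\nu_j:=Z_j^{-1}e^{-\lambda\phi}\mu_j .
$$
Let $w_j\in\cW_N$ be given by Proposition \ref{prop:key} for $\phi$ and $\nu_j$. By Jensen's inequality,
$$
\int_Xe^{-\lambda(\phi-E(\phi))}d\mu_j=Z_je^{\lambda E(\phi)}\le Z_j\int_Xe^{\lambda(\phi-w_j)}d\nu_j=\int_Xe^{-\lambda w_j}d\mu_j\le M .
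$$
Letting $j\to\infty$, we get $\int_Xe^{-\lambda(\phi-E(\phi))}d\mu_\theta\le M$ by monotone convergence. Since $M$ does not depend on $\phi$, we conclude that $\lambda\le\delta^A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:YTD}]
Theorem \ref{thm:main} gives $\delta^A(L;\theta)>1$, so Proposition \ref{prop:existence} applies.
\end{proof}

\begin{remark}
The other applications in \cite{Zha24} are the criterion for constant scalar curvature metrics and the identification of $\delta(L)$ with the coercivity threshold of the entropy. They are obtained there by substituting Theorem \ref{thm:main} into results of \cite{Zha21}, so they too no longer depend on quantization.
\end{remark}

\begin{remark}
We never used that $L$ is rational, and the positivity of $\theta$ entered only through the fact that $\psi$ is quasi-psh. Theorems \ref{thm:yau}--\ref{thm:DK} also hold on compact K\"ahler manifolds, with volumes of $(1,1)$-classes defined as in \cite{Bou02} and divisors taken on K\"ahler modifications. The same proof therefore applies to any K\"ahler class, a case first settled in \cite{DZ26}.
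\end{remark}

\begin{thebibliography}{99}

\bibitem{Ber13}
R.~J. Berman, A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics, \emph{Adv. Math.} 248 (2013), 1254--1297.

\bibitem{BBEGZ19}
R.~J. Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, \emph{J. Reine Angew. Math.} 751 (2019), 27--89.

\bibitem{BBJ21}
R.~J. Berman, S.~Boucksom and M.~Jonsson, A variational approach to the Yau--Tian--Donaldson conjecture, \emph{J. Amer. Math. Soc.} 34 (2021), 605--652.

\bibitem{BJ20}
H.~Blum and M.~Jonsson, Thresholds, valuations, and K-stability, \emph{Adv. Math.} 365 (2020), 107062.

\bibitem{Bou02}
S.~Boucksom, On the volume of a line bundle, \emph{Internat. J. Math.} 13 (2002), 1043--1063.

\bibitem{BFJ08}
S.~Boucksom, C.~Favre and M.~Jonsson, Valuations and plurisubharmonic singularities, \emph{Publ. Res. Inst. Math. Sci.} 44 (2008), 449--494.

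\bibitem{CS08}
I.~Cheltsov and K.~Shramov, Log canonical thresholds of smooth Fano threefolds, with an appendix by J.-P. Demailly, \emph{Russian Math. Surveys} 63 (2008), 859--958.

\bibitem{CDS15}
X.~Chen, S.~Donaldson and S.~Sun, K\"ahler--Einstein metrics on Fano manifolds, I--III, \emph{J. Amer. Math. Soc.} 28 (2015), 183--278.

\bibitem{DZ24}
T.~Darvas and K.~Zhang, Twisted K\"ahler--Einstein metrics in big classes, \emph{Comm. Pure Appl. Math.} 77 (2024), 4289--4327.

\bibitem{DZ26}
T.~Darvas and K.~Zhang, Demailly--Koll\'ar continuity on klt pairs, and applications to alpha and delta invariants, arXiv:2608.23505.

\bibitem{Dem93}
J.-P. Demailly, A numerical criterion for very ample line bundles, \emph{J. Differential Geom.} 37 (1993), 323--374.

\bibitem{DK01}
J.-P. Demailly and J.~Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 525--556.

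\bibitem{Ding88}
W.-Y. Ding, Remarks on the existence problem of positive K\"ahler--Einstein metrics, \emph{Math. Ann.} 282 (1988), 463--471.

\bibitem{FO18}
K.~Fujita and Y.~Odaka, On the K-stability of Fano varieties and anticanonical divisors, \emph{Tohoku Math. J.} 70 (2018), 511--521.

\bibitem{GZ17}
V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem{RWN14}
J.~Ross and D.~Witt Nystr\"om, Analytic test configurations and geodesic rays, \emph{J. Symplectic Geom.} 12 (2014), 125--169.

\bibitem{RTZ21}
Y.~A. Rubinstein, G.~Tian and K.~Zhang, Basis divisors and balanced metrics, \emph{J. Reine Angew. Math.} 778 (2021), 171--218.

\bibitem{Tian15}
G.~Tian, K-stability and K\"ahler--Einstein metrics, \emph{Comm. Pure Appl. Math.} 68 (2015), 1085--1156.

\bibitem{Yau78}
S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I, \emph{Comm. Pure Appl. Math.} 31 (1978), 339--411.

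\bibitem{Zha21}
K.~Zhang, Continuity of delta invariants and twisted K\"ahler--Einstein metrics, \emph{Adv. Math.} 388 (2021), 107888.

\bibitem{Zha24}
K.~Zhang, A quantization proof of the uniform Yau--Tian--Donaldson conjecture, \emph{J. Eur. Math. Soc.} 26 (2024), 4763--4778; arXiv:2102.02438.

\end{thebibliography}

\end{document}
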